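\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Cusp}{\mathsf{Cusp}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}

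\title[The category of Harish-Chandra modules]{The category of modules with finite-dimensional weight spaces over superconformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all modules with finite-dimensional weight spaces, simple or not, over the Virasoro algebra and the superconformal algebras $W(n)$, $S(n;\gamma)$, $K(N)$ and $CK(6)$, in every sector. Modulo finite-dimensional modules, such a module is a direct sum of a module bounded above, a module bounded below and a cuspidal module, and the category of cuspidal modules is equivalent to the category of finite conformal modules. For the algebras of contact type we determine the cuspidal blocks and show that each of them is wild.
\end{abstract}

\maketitle

\section{Introduction}

A weight module with finite-dimensional weight spaces is called a Harish-Chandra module. It is cuspidal if these dimensions are bounded. The simple Harish-Chandra modules over the Virasoro algebra were found by Mathieu \cite{Ma} (see also \cite{KS,MP1}). Much less is known about the modules that are not simple. Su \cite{Su} showed that an indecomposable one without trivial composition factors is cuspidal, bounded above or bounded below. Martin and Piard \cite{MP2} listed the indecomposable cuspidal modules with multiplicities at most two, and Dykes \cite{Dy} studied extensions of length two. Germoni \cite{Ge} proved that the general classification problem is wild. So one cannot ask for a list of modules, and the problem is to identify the category.

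Superconformal algebras were defined by Kac and van de Leur \cite{KL}; for their classification see \cite{Bi,CLY,FK}. Their simple Harish-Chandra modules are now well understood. The $N=1$ Ramond algebra is treated in \cite{CLL}, the $N=2$ Ramond algebra by Liu, Pei and Xia \cite{LPX}, and the contact algebras with $N\ne4$ by Cai and L\"u \cite{CL}. Mart\'inez, Mathieu and Zelmanov \cite{MMZ} settled the known algebras of rank at least one; see \cite{HLW} for explicit realizations. Beyond simple modules, the results known to us concern modules of small size, such as the intermediate series for $N=2$ \cite{FJS}.

Liu, Pei and Xia remark that their simple cuspidal modules correspond to the finite conformal modules of Cheng and Lam \cite{CLam}. We prove that this correspondence extends to all cuspidal modules, all homomorphisms and all extensions. To our knowledge this is new even for the Virasoro algebra.

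A superconformal algebra $\g$ consists of the Fourier modes $a_z$ of the elements $a$ of a finite Lie conformal superalgebra $R$. In the same way, a finite conformal $R$-module $M$ gives a cuspidal $\g$-module $\V(M)$. To go back, we apply the fields at one point of the circle to the vectors of a cuspidal module $V$:
$$\M(V)=\operatorname{span}\Big\{\sum_z a_zv\ \Big|\ a\in R,\ v\in V\Big\}\subset\prod_zV_z .$$
This is a conformal version of the $A$-cover of Billig and Futorny \cite{BF}, and its finiteness rests on their annihilation theorem. The $A$-cover is in general larger than $V$. The point of our construction is that $\M(V)$ has exactly the size of $V$, so that $\M$ is inverse to $\V$.

Below, $\Fin$ denotes the subcategory of finite-dimensional modules, all of which are trivial. The symbols $\OO^+$ and $\OO^-$ denote the Harish-Chandra modules whose weights are bounded above and below.

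\medskip
\noindent{\bf Main Theorem} (see Theorems \ref{equiv}, \ref{main}, \ref{blocks} and \ref{wild}).
{\it Let $\g$ be the Lie superalgebra attached to a conformal superalgebra $R$ as in Section 2. This includes the Virasoro algebra and, up to centre, $W(n)$, $S(n;\gamma)$, $K(N)$ and $CK(6)$, in the Ramond, Neveu-Schwarz and twisted sectors.
\begin{enumerate}
\item For every Harish-Chandra $\g$-module $V$ there are $V^\pm\in\OO^\pm$, a finite conformal module $M$, and a homomorphism
$$V^+\oplus V^-\oplus\V(M)\longrightarrow V$$
with finite-dimensional kernel and cokernel. It is an isomorphism if no weight of $V$ is an integer.
\item The functor $\V$ induces an equivalence $\Conf(R)/\Fin\simeq\Cusp(\g)/\Fin$, and
$$\HC(\g)/\Fin\ \simeq\ \OO^+/\Fin\ \times\ \OO^-/\Fin\ \times\ \Conf(R)/\Fin .$$
\item For $K(N)$ and $CK(6)$ in the Ramond or Neveu-Schwarz sector, the blocks of $\Cusp(\g)/\Fin$ are indexed by a class in $\C/\Z$ and a class of highest weights modulo the root lattice. Every block is wild.
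\end{enumerate}}
\medskip

In particular, every cuspidal module without integral weights has a basis with polynomial structure constants. Also, the Ramond and Neveu-Schwarz forms of an algebra have equivalent cuspidal categories modulo $\Fin$, even when the two forms are not isomorphic.

Section 2 fixes the setting and states the results that we quote. Section 3 proves a locality identity for cuspidal modules. Section 4 constructs the equivalence, and Section 5 treats arbitrary Harish-Chandra modules. Section 6 determines the blocks.

All spaces are over $\C$. Modules are $\Z_2$-graded and homomorphisms are even. The class of $z\in\C$ in $\C/\Z$ is written $[z]$, and it is also regarded as a subset of $\C$.

\section{Preliminaries}

Let $R$ be a Lie conformal superalgebra (see \cite{CK,FK}). A conformal $R$-module is a $\C[\partial]$-module $M$ with products $a_\lambda u\in M[\lambda]$ such that
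\begin{gather*}
(\partial a)_\lambda u=-\lambda\, a_\lambda u,\qquad a_\lambda\partial u=(\partial+\lambda)a_\lambda u,\\
a_\lambda b_\mu u-(-1)^{|a||b|}b_\mu a_\lambda u=[a_\lambda b]_{\lambda+\mu}u .
\end{gather*}
It is \emph{finite} if it is finitely generated over $\C[\partial]$. Throughout the paper we assume the following.
\begin{enumerate}
\item[(R1)] $R$ is finite, and has a grading $R=\bigoplus_{\gamma\in\C/\Z}R^\gamma$ compatible with $\partial$, the parity and the bracket. We call this grading the \emph{sector}.
\item[(R2)] There is an even $L\in R^0$ with $[L_\lambda L]=(\partial+2\lambda)L+\lambda^3C$, where $\partial C=0$, and $[L_\lambda a]|_{\lambda=0}=\partial a$ for all $a\in R$. The element $C$ may be zero.
\item[(R3)] The ideal of $R$ generated by $L$ is $R$.
\end{enumerate}
Elements of $R$ are taken homogeneous, and $[a]\in\C/\Z$ is the degree of $a$.

Let $\Conf(R)$ be the category of finite $\C/\Z$-graded conformal modules on which $L_\lambda|_{\lambda=0}=\partial$. For such a module put
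$$\V(M)=\bigoplus_{z\in\C}\V(M)_z,\qquad \V(M)_z=M^{[z]}/(\partial-z)M^{[z]},$$
and write $u_z$ for the image of $u\in M^{[z]}$ in $\V(M)_z$. The formula
\begin{equation}\label{action}
a_x\cdot u_w=\big(a_\lambda u\,|_{\lambda=-x}\big)_{x+w}
\end{equation}
makes $\g=\V(R)$ a Lie superalgebra and $\V(M)$ a $\g$-module. We have $(\partial a)_x=xa_x$ and
$$L_0u_w=wu_w,\qquad [L_m,L_n]=(n-m)L_{m+n}-m^3\delta_{m+n,0}C .$$
So the $L_m$ and $C=C_0$ span a Virasoro subalgebra $\Vir$, possibly without centre.

\begin{exam}\label{examples}
The simple conformal superalgebras $W_n$, $S_n$, $K_N$ ($N\neq4$), $K_4'$ and $CK_6$ of \cite{FK} satisfy (R1)--(R3), and so do their perfect central extensions. The trivial grading gives the Ramond sector. Placing the odd part in degree $[\frac12]$ gives the Neveu-Schwarz sector. The grading of $K_{2m}$ by an orthogonal reflection gives the twisted sector. The grading of $S_n$ by $\gamma$ times the degree in one odd variable gives $S(n;\gamma)$.

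In this way one obtains, up to centre, all the algebras of \cite{MMZ}. The algebra $\V(K_4')$ is a central extension of $K(4)$. The Witt algebra comes from $K_0$, and the $N=2$ Ramond algebra of \cite{LPX} comes from the central extension of $K_2$.
\end{exam}

A \emph{Harish-Chandra module} is a $\g$-module $V$ on which $L_0$ and $C$ are diagonalizable, the eigenspaces $V_z$ of $L_0$ are finite-dimensional, and the weights lie in finitely many classes modulo $\Z$. These modules form the category $\HC(\g)$. The subcategory $\Cusp(\g)$ is defined by the condition that $\dim V_z$ is bounded. The subcategories $\OO^+$ and $\OO^-$ are defined by the condition that the real parts of the weights are bounded above, respectively below.

In each of these categories, and in $\Conf(R)$, the finite-dimensional modules form a Serre subcategory $\Fin$. The quotient by $\Fin$ is obtained by inverting the homomorphisms with finite-dimensional kernel and cokernel \cite{Ga1}. We call them \emph{almost isomorphisms}.

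\begin{lemm}\label{basic} Let $M\in\Conf(R)$.
\begin{enumerate}
\item The $\C[\partial]$-torsion of $M$ is finite-dimensional and is killed by $R$ and $\partial$. The module $M$ has finite length.
\item $\V(M)$ is cuspidal, and $\dim\V(M)_z=\operatorname{rank}M^{[z]}$ for $z\ne0$. The functor $M\mapsto\V(M)_z$ is exact for $z\ne0$.
\item A finite-dimensional $\g$-module is trivial, and hence is concentrated in weight $0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $p(\partial)u=0$ with $p\neq0$, then $p(\partial+\lambda)a_\lambda u=0$. Looking at the top coefficient in $\lambda$ gives $a_\lambda u=0$. Taking $a=L$ gives $\partial u=0$.

The module $M$ is Noetherian. In a descending chain of submodules, the ranks are constant from some term $M'$ on. The later terms have torsion quotient in $M'$, so they contain $\partial M'$, which has finite codimension in $M'$. Hence the chain stops.

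(2) By (1), $\partial-z$ is injective on every object of $\Conf(R)$ when $z\ne0$. Both claims follow from this.

(3) The algebra $\Vir$ has no nontrivial finite-dimensional modules. Consider the $a\in R$ such that all $a_x$ act by zero. By \eqref{action} and polynomial interpolation in $x$, they span an ideal of $R$. This ideal contains $L$, so it is $R$.
\end{proof}

We quote two theorems on the Virasoro algebra.

\begin{theo}[\cite{KS,MP1,Ma}]\label{mathieu}
A simple weight $\Vir$-module with finite-dimensional weight spaces is a highest weight module, a lowest weight module, or a subquotient of a module $\bigoplus_{i\in\Z}\C v_i$ with $C=0$ and $L_mv_i=(a+i+bm)v_{m+i}$. The simple cuspidal modules are those of the last kind.
\end{theo}

It follows that $C$ acts by zero on every cuspidal module, and that every cuspidal module has finite length over $\Vir$.

\begin{theo}[{\cite[Section 3]{BF}}]\label{bf}
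For every cuspidal module of finite length over the Witt algebra there is $N$ such that the elements $\sum_{i=0}^N(-1)^i\binom NiL_{k-i}L_{l+i}$ act by zero for all $k,l\in\Z$.
\end{theo}

\section{Locality of cuspidal modules}

In this section and the next, $V$ is a cuspidal $\g$-module. For $a,b\in R$, $y\in[a]$ and $z\in[b]$, consider the operator
$$\Omega^N_{a,b}(y,z)=\sum_{i=0}^N(-1)^i\binom Ni a_{y-i}\,b_{z+i}$$
on $V$. Call the pair $(a,b)$ \emph{local} if $\Omega^N_{a,b}$ vanishes identically for some $N$. Equivalently, for every $s\in[a]+[b]$ the map
$$[b]\to\operatorname{End}V,\qquad z\mapsto a_{s-z}b_z,$$
is a polynomial of degree less than $N$, with $N$ independent of $s$.

The idea of spreading the identity of Theorem \ref{bf} by commutators has been used for particular algebras, for instance in \cite{CLL,CL}. The next lemma is a general form of it.

\begin{lemm}\label{spread}
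Let $(a,b)$ be local and let $c\in R$. Write $[c_\lambda a]=\sum_{j<d}\lambda^ja^j$ and $[c_\lambda b]=\sum_{j<d}\lambda^jb^j$. Then all the pairs $(a^j,b)$ and $(a,b^j)$ are local.
\end{lemm}

\begin{proof}
Let $\Omega^N_{a,b}=0$. Taking the bracket with $c_x$ gives
\begin{equation}\label{comm}
\sum_{j<d}(-x)^j\Big(\Omega^N_{a^j,b}(x+y,z)+(-1)^{|c||a|}\Omega^N_{a,b^j}(y,x+z)\Big)=0 .
\end{equation}
Fix $s=x+y+z$, put $z'=x+z$, and set
$$f_j(z)=\Omega^N_{a^j,b}(s-z,z),\qquad g_j(z')=(-1)^{|c||a|}\Omega^N_{a,b^j}(s-z',z').$$
Then \eqref{comm} says that, for all $z\in[b]$ and $z'\in[b]+[c]$,
$$\Phi(z,z'):=\sum_{j<d}(z-z')^jf_j(z)=-\sum_{j<d}(z-z')^jg_j(z').$$
The first expression is a polynomial of degree less than $d$ in $z'$. The second is a polynomial of degree less than $d$ in $z$. By interpolation, $\Phi$ is a polynomial in both variables, of degree less than $d$ in each.

Now $f_j(z)$ is the coefficient of $\mu^j$ in $\Phi(z,z-\mu)$, and $-g_j(z')$ is the coefficient of $\mu^j$ in $\Phi(z'+\mu,z')$. So $f_j$ and $g_j$ are polynomials of degree less than $2d$. Up to sign, they are the $N$-th finite differences of $z\mapsto a^j_{s-z}b_z$ and $z'\mapsto a_{s-z'}b^j_{z'}$. Hence $\Omega^{N+2d}_{a^j,b}=\Omega^{N+2d}_{a,b^j}=0$.
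\end{proof}

\begin{prop}\label{local}
Every pair $(a,b)$ of elements of $R$ is local.
\end{prop}

\begin{proof}
The pair $(L,L)$ is local by Theorem \ref{bf}. Since $(\partial a)_x=xa_x$, locality is preserved when $\partial$ is applied to either entry. By Lemma \ref{spread}, the elements $a$ with $(a,L)$ local span an ideal. It contains $L$, so it is $R$ by (R3). For fixed $a$, the same argument now applies to the elements $b$ with $(a,b)$ local.
\end{proof}

\section{Classification of cuspidal modules}

The algebra $\g$ acts on the completion
$$\overline V=\bigoplus_{\gamma\in\C/\Z}\ \prod_{z\in\gamma}V_z .$$
We write $u(z)$ for the component of $u\in\overline V$ in $V_z$. For $a\in R$ and $v\in V_w$ put
$$a\diamond v=\sum_{x\in[a]}a_xv\in\overline V ,$$
and let $\M(V)$ be the span of these vectors. Since
\begin{equation}\label{der}
(\partial a)\diamond v=(L_0-w)(a\diamond v),
\end{equation}
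the space $\M(V)$ is a graded $\C[\partial]$-module with $\partial=L_0$.

\begin{prop}\label{conformal}
The space $\M(V)$ is a $\g$-submodule of $\overline V$. For $b\in R$ and $u\in\M(V)$ there is a unique $b_\lambda u\in\M(V)[\lambda]$ with
\begin{equation}\label{lambda}
b_\lambda u\,|_{\lambda=-x}=b_xu\qquad\text{for all }x\in[b].
\end{equation}
With these products, $\M$ is a functor from $\Cusp(\g)$ to $\Conf(R)$.
\end{prop}

\begin{proof}
Let $v\in V_w$ and $[b_\lambda a]=\sum_j\lambda^ja^j$. Then
$$b_x(a\diamond v)=\sum_j(-x)^j\,a^j\diamond v+(-1)^{|a||b|}\,a\diamond(b_xv)\in\M(V).$$
The component of $a\diamond(b_xv)$ in $V_{s+w}$ is $a_{s-x}b_xv$. By Proposition \ref{local}, this is a polynomial in $x$ whose degree is bounded independently of $s$. So $x\mapsto b_x(a\diamond v)$ is a polynomial. Its coefficients are linear combinations of its values, so they lie in $\M(V)$. This defines $b_\lambda u$.

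The axioms of a conformal module are polynomial identities in $\lambda$ and $\mu$. They hold for $-\lambda\in[a]$ and $-\mu\in[b]$ because $\overline V$ is a $\g$-module, and therefore they hold identically. Also $L_\lambda|_{\lambda=0}=L_0=\partial$. Functoriality is clear.

It remains to prove that $\M(V)$ is finite. Fix $a$, and choose $N$ with $\Omega^N_{a,L}=0$. Apply $\Omega^N_{a,L}(y,l)$ to $v\in V_w$ and sum over $y$. This gives
$$\sum_{i=0}^N(-1)^i\binom Ni\,a\diamond(L_{l+i}v)=0\qquad(l\in\Z).$$
Take $l=0$ and $l=-N$, and use $L_0v=wv$. For $w\ne0$ we obtain
$$a\diamond V_w\subset\sum_{i=1}^Na\diamond V_{w+i},\qquad a\diamond V_w\subset\sum_{i=1}^Na\diamond V_{w-i}.$$
By induction, $a\diamond V$ is spanned by the spaces $a\diamond V_w$ with $|\re w|\le N$, so it is finite-dimensional. Let $a$ run over a finite set of generators of $R$ over $\C[\partial]$. By \eqref{der}, the spaces $a\diamond V$ then generate $\M(V)$.
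\end{proof}

Let $M\in\Conf(R)$, $u\in M^{[w]}$ and $a_\lambda u=\sum_j\lambda^ju^j$. Put
$$a*_wu=\sum_j(w-\partial)^ju^j\in M.$$
Since $\partial$ acts as $z$ on $\V(M)_z$, formula \eqref{action} reads
\begin{equation}\label{star}
a_{z-w}\,u_w=(a*_wu)_z\qquad\text{for all }z\in[a]+[w].
\end{equation}
Thus one element of $M$ records the action of all the modes of $a$ on $u_w$. This is the key to the next two propositions.

\begin{prop}\label{counit}
The map $\varepsilon:\V(\M(V))\to V$, $u_z\mapsto u(z)$, is a natural homomorphism of $\g$-modules. Its image is $\g V$, and its kernel is killed by $\g$. In particular, $\varepsilon$ is bijective in every nonzero weight.
\end{prop}

\begin{proof}
The map is well defined because $(L_0-z)u$ has zero component in $V_z$. It is a homomorphism by \eqref{action} and \eqref{lambda}. Its image is spanned by the components $a_xv$ of the vectors $a\diamond v$, so it equals $\g V$.

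Let $u_w\in\ker\varepsilon$ and $a\in R$. By \eqref{star}, for every $z\in[a]+[w]$,
$$(a*_wu)(z)=\varepsilon\big((a*_wu)_z\big)=a_{z-w}\,\varepsilon(u_w)=0 .$$
But $a*_wu$ lies in $\M(V)\subset\overline V$, where a vector is determined by its components. Hence $a*_wu=0$, and \eqref{star} gives $a_xu_w=0$ for all $x$.

So the kernel and the cokernel of $\varepsilon$ are both killed by $L_0$.
\end{proof}

For $M\in\Conf(R)$, let $RM$ be the span of the coefficients of all the polynomials $a_\lambda u$. It is a submodule. It contains $\partial M$, so it has finite codimension.

\begin{prop}\label{unit}
The map $\eta:u\mapsto\sum_zu_z$ is a natural surjective homomorphism $RM\to\M(\V(M))$ with finite-dimensional kernel.
\end{prop}

\begin{proof}
By \eqref{action}, the map $\eta:M\to\overline{\V(M)}$ satisfies $\eta(\partial u)=L_0\eta(u)$ and $\eta(a_\lambda u|_{\lambda=-x})=a_x\eta(u)$. A homogeneous element of its kernel is divisible by infinitely many $\partial-z$, so it is torsion.

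By \eqref{star} we have $a\diamond u_w=\eta(a*_wu)$. Hence $\M(\V(M))=\eta(M')$, where $M'\subset RM$ is the span of all the $a*_wu$. The space $M'$ is stable under $\partial$, since $(\partial a)*_wu=(\partial-w)(a*_wu)$. As $w$ runs over an infinite set, $M'$ contains the coefficient of each power of $\mu$ in $\sum_j(\mu-\partial)^ju^j$. By descending induction on $j$, it contains every $u^j$. Thus $M'=RM$.
\end{proof}

\begin{theo}\label{equiv}
The functors $\V$ and $\M$ induce mutually inverse equivalences between $\Conf(R)/\Fin$ and $\Cusp(\g)/\Fin$. If no weight of the cuspidal module $V$ is an integer, then $\M(V)$ is free over $\C[\partial]$ and $V\cong\V(\M(V))$.
\end{theo}

\begin{proof}
A homomorphism in $\Cusp(\g)$ is an almost isomorphism if and only if it is bijective in all nonzero weights. By Lemma \ref{basic}(2), a homomorphism $f$ in $\Conf(R)$ is an almost isomorphism if and only if $\V(f)$ is one.

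If $h$ is an almost isomorphism in $\Cusp(\g)$, then so is $\V(\M(h))$ by Proposition \ref{counit}. Hence so is $\M(h)$. Therefore both functors descend to the quotient categories. There the natural maps
$$\V(\M(V))\to V,\qquad M\leftarrow RM\to\M(\V(M))$$
are isomorphisms.

Suppose that $V$ has no integral weights. Then $\M(V)$ has no component of degree $[0]$, so $\varepsilon$ is bijective. The torsion of $\M(V)$ is killed by $L_0$, so it lies in $V_0=0$.
\end{proof}

Both categories have finite length. So the theorem matches the nontrivial simple cuspidal $\g$-modules with the nontrivial simple objects of $\Conf(R)$, in agreement with the known classifications. It also gives the following.

\begin{coro}\label{poly}
Let $V$ be cuspidal.
\begin{enumerate}
\item For each $\gamma\in\C/\Z$, the number $\dim V_z$ is the same for all nonzero $z\in\gamma$.
\item If $V$ has no integral weights, then the spaces $V_z$ have bases $\{v^i_z\}$ such that
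$$a_xv^i_z=\sum_jp^a_{ij}(x,z)\,v^j_{x+z}.$$
Here the $p^a_{ij}$ are polynomials that depend only on $a$, $i$, $j$ and $[z]$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) follows from Proposition \ref{counit} and Lemma \ref{basic}(2). For (2), take the images of a homogeneous basis of $\M(V)$.
\end{proof}

Let $\Conf_0(R)$ be defined like $\Conf(R)$, but without gradings. Put $\epsilon=0$ in the Ramond sector and $\epsilon=\frac12$ in the Neveu-Schwarz sector. For $\alpha\in\C/\Z$, let $\Cusp_\alpha(\g)$ consist of the cuspidal modules whose even vectors have weights in $\alpha$ and whose odd vectors have weights in $\alpha+\epsilon$. Then $\Cusp(\g)=\bigoplus_\alpha\Cusp_\alpha(\g)$.

\begin{coro}\label{sectors}
In both sectors and for every $\alpha$, the category $\Cusp_\alpha(\g)/\Fin$ is equivalent to $\Conf_0(R)/\Fin$. In particular, it depends neither on $\alpha$ nor on which of the two sectors is chosen.
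\end{coro}

\begin{proof}
Under Theorem \ref{equiv}, $\Cusp_\alpha(\g)$ corresponds to the graded modules with $M_{\bar0}=M_{\bar0}^{\alpha}$ and $M_{\bar1}=M_{\bar1}^{\alpha+\epsilon}$. Every object of $\Conf_0(R)$ has exactly one such grading.
\end{proof}

\section{Arbitrary Harish-Chandra modules}

Now let $V$ be any Harish-Chandra module. Put
$$V^\pm=\{v\in V\mid \g_zv=0\text{ whenever }\pm\re z\text{ is large enough}\}.$$
These are submodules. The next two lemmas adapt arguments that are familiar for simple modules \cite{LPX,Ma,MP1}.

\begin{lemm}\label{bounded}
We have $V^\pm\in\OO^\pm$.
\end{lemm}

\begin{proof}
We treat $V^+$. Suppose that its weights in some class $[z]$ have arbitrarily large real part. For each such weight $w\ne0$, the module $V^+$ has a simple $\Vir$-subquotient $S$ with $S_w\neq0$.

Every vector of $S$ is killed by $L_m$ for large $m$. This excludes the nontrivial modules of the second and third kinds in Theorem \ref{mathieu}. So $S$ has a highest weight vector $v$, of weight $h\in w+\Z_{\ge0}$. If $C$ acts on $S$ by $c$, then $(h,c)\neq(0,0)$.

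For $k>0$ we have $L_kL_{-k}v=-k(2h+k^2c)v$, and this vanishes for at most one $k$. Hence $S_z\oplus S_{z-1}\ne0$ as soon as $h-z$ is a positive integer.

We obtain infinitely many non-isomorphic simple subquotients that are nonzero in weight $z$ or $z-1$. Each of them is determined by any one of its nonzero weight spaces, as a simple module over $U(\Vir)_0$. This is impossible, since $V_z\oplus V_{z-1}$ is finite-dimensional.
\end{proof}

\begin{lemm}\label{quotient}
The module $V/(V^++V^-)$ is cuspidal.
\end{lemm}

\begin{proof}
Let $w$ be a weight with $\re w<-2$. For each of the finitely many $\gamma$ with $R^\gamma\ne0$, choose $z_\gamma\in\gamma$ with $0\le\re(w+z_\gamma)<1$. Then $z_\gamma\ne0$, and $n=z_{[0]}$ is a positive integer.

Let $Y\subset V_w$ be the subspace killed by $L_{n+1}$ and by all the $\g_{z_\gamma}$. These operators map $V_w$ into the finite-dimensional space $\bigoplus_{0\le\re z<2}V_z$. So the codimension of $Y$ is bounded independently of $w$. We show that $Y\subset V^+$.

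The subalgebra generated by $L_n$ and $L_{n+1}$ contains $L_{in+j(n+1)}$ for all $i,j\ge1$. Hence $L_mY=0$ for large $m$. Choose a basis of $R^\gamma$ modulo torsion. In the corresponding bases, the matrix of
$$\operatorname{ad}L_m:\g_{z_\gamma}\to\g_{z_\gamma+m}\qquad(m\ge0)$$
is a polynomial in $m$. At $m=0$ it is $z_\gamma$ times the identity. So this map is bijective for large $m$, and then $\g_{z_\gamma+m}Y=0$. Thus $Y\subset V^+$.

This bounds $\dim V_w/V_w^+$ for $\re w<-2$. In the same way, $\dim V_w/V_w^-$ is bounded for $\re w>2$. Only finitely many weights remain.
\end{proof}

\begin{lemm}\label{separate}
Let $P^\pm\in\OO^\pm$. A cuspidal subquotient of $P^+\oplus P^-$ is finite-dimensional.
\end{lemm}

\begin{proof}
Such a module has a submodule in $\OO^+$ with quotient in $\OO^-$. Both are cuspidal, so both are concentrated in weight $0$ by Corollary \ref{poly}(1).
\end{proof}

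\begin{theo}\label{main}
For every Harish-Chandra module $V$ there are $M\in\Conf(R)$ and an almost isomorphism
$$V^+\oplus V^-\oplus\V(M)\to V.$$
If $V$ has no integral weights, this map can be chosen to be an isomorphism. Moreover,
$$\HC(\g)/\Fin\simeq\OO^+/\Fin\times\OO^-/\Fin\times\Conf(R)/\Fin .$$
\end{theo}

\begin{proof}
The restricted dual $V^\vee=\bigoplus_zV_z^*$ is a Harish-Chandra module. Let $V^c\subset V$ be the annihilator of $(V^\vee)^++(V^\vee)^-$. By Lemma \ref{quotient}, $V^c$ is dual to a cuspidal module, so it is cuspidal. By Lemma \ref{bounded}, $V/V^c$ embeds in the direct sum of a module from $\OO^+$ and a module from $\OO^-$.

Consider the sum map $V^+\oplus V^-\oplus V^c\to V$. The module $V^+\cap V^-$ has finitely many weights, so it is finite-dimensional. The module $V^c\cap(V^++V^-)$ is finite-dimensional by Lemma \ref{separate}. Hence the kernel is finite-dimensional.

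The cokernel is a quotient of $V/(V^++V^-)$, so it is cuspidal. It is also a quotient of $V/V^c$, so it is finite-dimensional by Lemma \ref{separate}.

Now put $M=\M(V^c)$ and compose with $\varepsilon$. If $V$ has no integral weights, then neither side has a vector of weight $0$, and the resulting map is bijective.

Finally, a module that lies in two of the categories $\OO^+$, $\OO^-$ and $\Cusp(\g)$ is finite-dimensional. These categories are closed under subquotients, so there are no nonzero morphisms between them modulo $\Fin$. The last claim now follows from Theorem \ref{equiv}.
\end{proof}

\section{Blocks for the algebras of contact type}

In this section $R$ is $K_N$ with $N\ge0$ and $N\ne4$, or $K'_4$ with $N=4$, or $CK_6$ with $N=6$. The sector is Ramond or Neveu-Schwarz. By Corollary \ref{sectors}, it is enough to study $\Conf_0(R)/\Fin$.

We use the following standard description \cite{BC,BKL1,BKL2,CK,CLam}. Write $a_\lambda=\sum_n\lambda^na_{(n)}/n!$. The $a_{(n)}$ span the annihilation superalgebra $\A$. It has a grading $\A=\bigoplus_{j\ge-1}\A_j$, $j\in\frac12\Z$, in which $E=L_{(1)}$ acts on $\A_j$ by $-j$. The objects of $\Conf_0(R)$ are the $\A$-modules that are finitely generated over $\C[L_{(0)}]$ and in which each vector is killed by $\A_j$ for large $j$.

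Let $\Lambda^k$ be the $k$-th exterior power of the vector module of $\so(N)$. Let $t^n\Lambda^k$ denote a copy of it with parity $k$ and degree $j=n-1+\frac k2$. Then
$$\A=\s\oplus\mathfrak z\oplus\m,\qquad \s=\bigoplus_{n+k\le2}t^n\Lambda^k\cong\mathfrak{osp}(N|2),\qquad \A_0=\C E\oplus\so(N)\oplus\mathfrak z .$$
Here $\mathfrak z$ is a one-dimensional centre for $K_4'$ and is zero otherwise. The $\A_0$-module $\m\subset\A_{>0}$ is $\bigoplus_{n+k\ge3}t^n\Lambda^k$, except for $CK_6$. For $CK_6$ only $k\le3$ occurs, and $\Lambda^3$ is replaced by one of its two simple summands.

Let $U$ be a finite-dimensional simple $\A_0$-module, concentrated in one parity, on which $E$ acts by $\Delta(U)$. Let $\A_{>0}$ act on $U$ by zero. The induced module $M(U)=U(\A)\otimes_{U(\A_{\geq0})}U$ has a unique simple quotient $L(U)$. Every simple object of $\Conf_0(R)$ is of this form.

The \emph{label} of $U$ is the triple formed by $\Delta(U)$, the highest weight of $U$ for $\so(N)\oplus\mathfrak z$, and the parity of $U$. The \emph{root lattice} $Q$ is the group generated by the weights of $\A$, recorded with their parities. It is generated by $(1,0,\bar0)$ and the triples $(\frac12,\mu,\bar1)$, where $\mu$ is a weight of $\Lambda^1$.

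Let $S=\bigoplus_{d\ge0}S_d$ be the graded dual of the supersymmetric algebra of $\m$, where $E$ acts on $S_d$ by $d$. Let $\nabla(U)$ be the graded module coinduced from the $\A_{\le0}$-module $U$, on which $\A_{<0}$ acts by zero. It is semisimple over $\A_0$. Its $E$-eigenspaces are finite-dimensional, their eigenvalues lie in $\Delta(U)+\frac12\Z_{\ge0}$, and the lowest one is $U$.

\begin{lemm}\label{nabla}
\begin{enumerate}
\item Every nonzero submodule of $\nabla(U)$ contains $L(U)$. The finitely generated submodules of $\nabla(U)$ belong to $\Conf_0(R)$.
\item $\ch\nabla(U)=\sum_{U'}[U\otimes S:U']\,\ch M(U')$. In particular, $L(U')$ is a subquotient of $\nabla(U)$ whenever $U'\subset U\otimes S$.
\item For a fixed $\so(N)$-type of $U$, the module $M(U)$ is simple when $\re\Delta(U)$ is large.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By the definition of coinduction, a nonzero submodule has nonzero projection to $U$. It is graded by $E$, so it contains $U$. Hence the submodule generated by $U$ is simple, and it is $L(U)$.

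Each vector lies in a finite-dimensional $\A_{\ge0}$-submodule. Also $U(\A_{<0})$ is finite over $\C[L_{(0)}]$. This gives the second claim.

(2) We have $\A_{>0}=\s_{>0}\oplus\m$. The dual of $\s_{>0}$ is isomorphic to $\s_{<0}=\A_{<0}$ as an $\A_0$-module. The formula now follows from the PBW theorem. The eigenvalues of $E$ are bounded below, so the character determines the multiplicities of the simple subquotients.

(3) Suppose a simple $\A_0$-module $U'$ is killed by $\s_{>0}$. The Casimir element of $\s$, suitably normalized, acts on it by $\Delta(U')^2+c_1\Delta(U')+c_2$. Here $c_1\in\mathbb R$ depends only on $N$, and $c_2$ depends only on the $\so(N)$-type of $U'$.

The Casimir element is a scalar on $M(U)$, and only finitely many $\so(N)$-types occur in $M(U)$. The lowest eigenvalue of $E$ on a nonzero proper submodule is $\Delta(U)+e$ with $e\ge\frac12$. Therefore $e(2\Delta(U)+e+c_1)$ lies in a fixed finite set. This is impossible when $\re\Delta(U)$ is large.
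\end{proof}

\begin{theo}\label{blocks}
Two nontrivial simple modules $L(U_1)$ and $L(U_2)$ lie in the same block of $\Conf_0(R)/\Fin$ if and only if their labels are congruent modulo $Q$. Hence a block of $\Cusp(\g)/\Fin$ is given by a class $\alpha\in\C/\Z$ together with a class of labels modulo $Q$.
\end{theo}

\begin{proof}
Every object of $\Conf_0(R)$ has finite length. So it is the sum of its generalized weight spaces for a Cartan subalgebra of $\A_0$. Grouping them modulo $Q$ gives a direct sum decomposition, which proves that the condition is necessary.

Suppose that $L(U)$ is nontrivial. By Lemma \ref{nabla}(1), any two nonzero submodules of $\nabla(U)$ have infinite-dimensional intersection. So the nonzero finitely generated submodules of $\nabla(U)$ remain indecomposable modulo $\Fin$. By Lemma \ref{nabla}(2), every nontrivial $L(U')$ with $U'\subset U\otimes S$ then lies in the block of $L(U)$. It is therefore enough to find a common constituent $U'$ of $U_1\otimes S$ and $U_2\otimes S$ with $\re\Delta(U')$ large.

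Assume that the labels are congruent. We claim that there is $k\ge0$ such that
\begin{itemize}
\item $U_2\subset U_1\otimes(\Lambda^1)^{\otimes k}$ as $\so(N)\oplus\mathfrak z$-modules;
\item $\Delta(U_2)-\Delta(U_1)\in\frac k2+\Z$, and the parities of $U_1$ and $U_2$ differ by $k$.
\end{itemize}
For $N=0$ take $k=0$. For $N\ge1$, the congruence shows that $U_1^*\otimes U_2$ is a module over $SO(N)$. Every simple $SO(N)$-module occurs in a tensor power of $\Lambda^1$, which gives the first condition. If $N$ is even, the action of $-1\in SO(N)$ forces $k$ to have the right parity. If $N$ is odd, the trivial module occurs in $(\Lambda^1)^{\otimes N}$, so the parity of $k$ can be changed. This proves the claim.

The module $\m$ contains the $k$ summands $t^2\Lambda^1,\dots,t^{k+1}\Lambda^1$. It also contains the even one-dimensional summands $t^3\Lambda^0$ and $t^4\Lambda^0$, of degrees $2$ and $3$. Hence $S_d$ contains $(\Lambda^1)^{\otimes k}$, with parity $k$, for all large $d\in\frac k2+\Z$. Similarly, $S_r$ contains the even trivial $\so(N)$-module for all integers $r\ge2$. So we may take for $U'$ the module $U_2$ with $\Delta$ increased by a large integer.

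The last statement follows from Corollary \ref{sectors}.
\end{proof}

\begin{lemm}\label{arrow}
Let $d>0$ and $U''\subset U\otimes S_d$. Suppose that there are no $e$ with $0<e<d$ and no $U'\subset U\otimes S_e$ such that $U''\subset U'\otimes S_{d-e}$. If $\re\Delta(U)$ is large, in terms of $d$ and the $\so(N)$-type of $U$, then $\Ext^1(M(U''),M(U))\ne0$ in $\Conf_0(R)$.
\end{lemm}

\begin{proof}
Only finitely many $\so(N)$-types occur below. By Lemma \ref{nabla}(3), we may assume that all the induced modules involved are simple.

Let $X\subset\nabla(U)$ be generated by the eigenspaces of $E$ with eigenvalues $\Delta(U)+e$, $e\le d$. It is a quotient of a module filtered by the modules induced from these eigenspaces. By Lemma \ref{nabla}(2), its composition factors are exactly the $M(U')$ with $U'\subset U\otimes S_e$ and $e\le d$.

The factor $M(U'')$ is not in the socle $M(U)$ of $X$. So the socle filtration gives a subquotient $Y$ of $X$ that is a nonsplit extension
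$$0\to M(U')\to Y\to M(U'')\to0,\qquad U'\subset U\otimes S_e .$$
If $e\ge d$, then $U''$ lifts to the lowest eigenspace of $Y$, which is killed by $\A_{>0}$. This would split the extension, so $e<d$.

The lowest eigenspace of $Y$ is then $U'$. The projection onto it induces a homomorphism $Y\to\nabla(U')$. This map is injective, because it is nonzero on the simple socle of $Y$. By Lemma \ref{nabla}(2), $U''\subset U'\otimes S_{d-e}$. The hypothesis forces $e=0$, that is, $U'=U$.
\end{proof}

For $N=0$, the wildness of the category of cuspidal modules is due to Germoni \cite{Ge}.

\begin{theo}\label{wild}
Every block of $\Cusp(\g)/\Fin$ is of wild representation type.
\end{theo}

\begin{proof}
By Theorem \ref{blocks}, a given block contains labels $\nu$ whose $\so(N)$-weight is as deep in the dominant chamber as we wish, and whose $\re\Delta$ is then as large as we wish. Write $M(\nu)$ for the corresponding simple induced module. We find three distinct elements $\tau_0=0$, $\tau_1$, $\tau_2$ of $Q$ such that, for all such $\nu$,
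\begin{equation}\label{three}
\Ext^1(M(\nu+\tau_i),M(\nu))\neq0\qquad(i=0,1,2).
\end{equation}

For $\tau_0$, induce from $U\otimes\C^2$, where $E-\Delta(U)$ acts by a Jordan block. For $\tau_1$ and $\tau_2$, take weights of the duals of the following summands of $\m$. The degree $d$ is shown in brackets.
$$\begin{array}{c|c|c}
N&\tau_1&\tau_2\\ \hline
0&t^3\Lambda^0\ (2)&t^4\Lambda^0\ (3)\\
1&t^2\Lambda^1\ (3/2)&t^3\Lambda^0\ (2)\\
2&t\Lambda^2\ (1)&t^2\Lambda^1\ (3/2)\\
3&\Lambda^3\ (1/2)&t\Lambda^2\ (1)\\
\ge4&\m_{1/2}\ (1/2)&\m_{1/2}\ (1/2)
\end{array}$$
For $N=3$, let $\tau_2$ have nonzero $\so(3)$-weight. For $N\ge4$, take two different weights.

Since $\nu$ is deep in the chamber, the module with label $\nu+\tau_i$ occurs in $U\otimes S_d$. In all cases but one, $d$ is less than twice the lowest degree of $\m$, so Lemma \ref{arrow} applies. The exception is $\tau_2$ for $N=3$. There $S_{1/2}$ is a trivial $\so(3)$-module, so two steps of degree $\frac12$ cannot change the $\so(3)$-type, and the lemma applies again. This proves \eqref{three}.

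Consider the separated Ext-quiver of $\Conf_0(R)$. The sink $\nu$ is joined to the three sources $\nu+\tau_i$. Each of these is joined to the three sinks $\nu+\tau_i-\tau_j$. This finite connected subquiver has at least four vertices of valence at least three, so it is neither Dynkin nor Euclidean.

By the separated quiver criterion \cite{Ga2}, the modules of Loewy length two built from these simple modules form a wild category. They have no trivial composition factors, so they embed fully faithfully in $\Conf_0(R)/\Fin$. Now apply Corollary \ref{sectors}.
\end{proof}

\begin{exam}
For the $N=2$ Ramond algebra, the module $\mathcal R_{a,b,c}$ of \cite{LPX} is $\V(M(U))$. Here $\Delta(U)=1-b$, the $\so(2)$-weight of $U$ is $c$, and $M(U)$ is placed in degree $[a]$. Modulo $\Fin$ and up to a change of parity, $\mathcal R_{a,b,c}$ and $\mathcal R_{a',b',c'}$ lie in the same block if and only if
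$$a-a'\in\Z\qquad\text{and}\qquad(b-b',\,c-c')\in\Z(\tfrac12,1)+\Z(\tfrac12,-1).$$
\end{exam}

\begin{rema}
Theorems \ref{equiv} and \ref{main} hold for all the algebras of Example \ref{examples}. We have determined the blocks only for the contact types in the two untwisted sectors, and we have not studied the inner structure of $\OO^\pm$.

The quotient by $\Fin$ in Theorem \ref{equiv} cannot be dropped. For example, if $V$ is a module of the intermediate series over the Witt algebra with $\g V\neq V$, then $V_0$ is not recovered from $\M(V)$. At weight $0$ the exact statement is Proposition \ref{counit}: $\g V$ is the quotient of $\V(\M(V))$ by a trivial submodule.
\end{rema}

\end{document}
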